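\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{result}[thm]{Result}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title[Basins and contact structures]{Non-autonomous basins and rigid holomorphic contact structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forstneri\v{c} has asked how many inequivalent holomorphic contact structures there are on $\C^3$. It is shown that $\C^{2n+1}$ carries continuum many of them for every $n \ge 1$. The structures constructed are complete hyperbolic, and the identity is the only non-constant holomorphic map that sends one of them into one of them. They arise by restricting the standard structure to non-autonomous basins of shift-like maps of rapidly increasing degrees.
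\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $k=2n+1 \ge 3$. A holomorphic contact structure on $\C^k$ is the field of hyperplanes $\xi=\ker \alpha$, where $\alpha$ is a holomorphic $1$-form such that $\alpha \wedge (d\alpha)^n$ has no zeros. By the theorem of Darboux, every such structure is locally equivalent to the standard one, which is defined by $dz_1+\sum_{i=1}^n z_{2i}\,dz_{2i+1}$. The global picture is another matter. On $\mathbb{R}^3$, Eliashberg \cite{E} classified the smooth contact structures and found countably many. In the holomorphic category, the standard structure has an abundance of entire Legendrian curves (see \cite{AFL}), and Forstneri\v{c} \cite{F} showed that it is not the only one by constructing a structure on $\C^k$ with no such curves. To describe the problem that he then posed, and the answer to it, some terminology is needed.

\medskip

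Let $\cD$ be a holomorphic distribution on a connected complex manifold $X$. A holomorphic map from the unit disc $\D$ to $X$ is a \emph{horizontal disc} if it is tangent to $\cD$. A holomorphic map $f:(X,\cD) \to (X',\cD')$ is \emph{horizontal} if $df(\cD) \subset \cD'$; its rank is not restricted. Let $\varrho$ be the Poincar\'e distance on $\D$, with $\varrho(0,t)=\artanh |t|$. For $x,y \in X$, put
\[
d_X(x,y)=\inf \sum_{l=1}^m \varrho(s_l,t_l),
\]
where the infimum is over all chains of horizontal discs $f_1,\ldots,f_m$ with $f_1(s_1)=x$, $f_l(t_l)=f_{l+1}(s_{l+1})$ and $f_m(t_m)=y$. This is the directed analogue of the Kobayashi pseudodistance (compare \cite{D}). Horizontal maps do not increase it, and it vanishes along entire curves tangent to $\cD$. The pair $(X,\cD)$ is \emph{hyperbolic} if $d_X$ is a distance that induces the topology of $X$, and \emph{complete hyperbolic} if, in addition, its closed balls are compact.

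\medskip

\noindent {\it Question} (\cite[Section 1]{F}): How many inequivalent holomorphic contact structures are there on $\C^3$?

\medskip

The standard structure and those in \cite{F} are told apart by the presence or absence of entire Legendrian curves, and this gives two classes. For Engel structures on $\C^4$, Coelho--Pia \cite{CP} obtained uncountably many classes by prescribing the entire curves tangent to the characteristic line field. A contact structure has no such line field, and a hyperbolic structure has no entire horizontal curves to prescribe. We are not aware of an earlier proof that there are infinitely many classes in the contact case. The main result is the following.

\begin{thm}\label{t:main}
For every odd $k \ge 3$ there is a family $\{\xi_a\}$ of holomorphic contact structures on $\C^k$, indexed by all sequences $a=(a_j)_{j \ge 0}$ of zeros and ones, such that
\begin{itemize}
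\item[(i)] each $(\C^k,\xi_a)$ is complete hyperbolic;
\item[(ii)] if $f:(\C^k,\xi_a) \to (\C^k,\xi_b)$ is a non-constant horizontal map, then $a=b$ and $f$ is the identity.
\end{itemize}
\end{thm}

A contact form on $\C^k$ is given by $k$ entire functions, so there cannot be more than continuum many. The question is therefore answered in every dimension.

\begin{cor}
For every odd $k \ge 3$, there are exactly $2^{\aleph_0}$ equivalence classes of holomorphic contact structures on $\C^k$. Among them are $2^{\aleph_0}$ classes with trivial automorphism group, none of which admits a contact immersion into another.
\end{cor}

Most of the argument applies to other geometries. Call a holomorphic distribution $\cD$ on $\C^k$ \emph{admissible} if it is bracket generating and is annihilated by a form
\begin{equation}\label{e:form}
dz_1-\sum_{i=2}^k b_i(z_2,\ldots,z_k)\,dz_i,
\end{equation}
where the $b_i$ are polynomials. We let $\delta \ge 1$ be an integer such that all the $b_i$ have degree less than $\delta$. The standard contact structure is admissible, and so is the standard Engel structure $\{dz_1=z_2\,dz_4,\ dz_2=z_3\,dz_4\}$.

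\begin{thm}\label{t:general}
Let $\cD$ be an admissible distribution on $\C^k$, $k \ge 3$. There are injective holomorphic maps $\Phi_a:\C^k \to \C^k$, indexed by all sequences $a$ of zeros and ones, such that the distributions $\cD_a=\Phi_a^*\cD$ have the following properties.
\begin{itemize}
\item[(i)] Each $(\C^k,\cD_a)$ is complete hyperbolic.
\item[(ii)] Every horizontal map $(\C^k,\cD_a) \to (\C^k,\cD_b)$ is affine.
\item[(iii)] Every isomorphism $(\C^k,\cD_a) \to (\C^k,\cD_b)$ is linear and preserves the unit polydisc. If one exists, then $a_j=b_j$ for all large $j$.
\end{itemize}
Moreover, given a bracket generating holomorphic distribution $\cE$ on some $\C^m$, the family can be chosen so that all horizontal maps $(\C^m,\cE) \to (\C^k,\cD_a)$ are constant.
\end{thm}

In particular, $\C^4$ carries continuum many inequivalent complete hyperbolic Engel structures, and no contact structure on $\C^k$ embeds in all the others.

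\medskip

The starting point is an idea of Bera--Verma \cite[Sections 3 and 4]{BV}. They add terms of large degree to a uniformly attracting sequence of shift-like maps, a class that goes back to Bedford--Pambuccian \cite{BP}. The new terms are invisible to the low order jets at the origin, so the complex structure of the basin is unchanged, but they create a filtration that locates the basin in $\C^k$. In \cite{BV} the degree is fixed once and the filtration serves to study the complex structure. Here the degrees are the parameters, and the filtration is used to show that a contact structure on the basin remembers them. Our maps have scalar linear part. The basin is then biholomorphic to $\C^k$ for an elementary reason, as in Rosay--Rudin \cite{RR} and Wold \cite{W}, and the main theorem of \cite{BV} is not used.

\medskip

Three further ideas are borrowed. Pulling back the standard structure by a Fatou--Bieberbach map, and bounding Legendrian discs by integrating the contact equation, is the method of \cite{F}. That shears of large degree make a Fatou--Bieberbach domain resemble a polydisc is known from the work of Stens\o nes \cite{S} and Globevnik \cite{G}. Obtaining rigidity from a forced bound on growth is in the spirit of the rigid discrete sets of \cite{RR}.

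\medskip

The proof has two steps. First, the filtration confines the basin near the $z_1$-axis, which is transverse to $\cD$, and this gives bounds on horizontal discs that do not depend on the degrees. Second, if the $j$-th degree is very large, then the sphere of radius about $4^j$ in the linearizing coordinate becomes a barrier: its distance from the origin is as large as we please, while a slightly smaller polydisc stays at a distance that is bounded in terms of the earlier degrees. A horizontal map cannot cross these barriers, so it has linear growth. Sections \ref{s:2} and \ref{s:3} describe the maps and their basins, Section \ref{s:4} contains the two steps, and the theorems are proved in Section \ref{s:5}. Section \ref{s:6} goes through the case of $\C^3$.

\medskip

Throughout, $\norm{\cdot}$ is the supremum norm on $\C^k$, or the associated operator norm, and $P(r)=\{z:\norm{z} \le r\}$.

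\section{Dynamics of perturbed shift-like maps}\label{s:2}

For an integer $N \ge 10$, let $T_N(z)=(z_1+z_2^N,z_2,\ldots,z_k)$. With $w=T_N(z)$, define
\begin{equation}\label{e:F}
F_N(z)=\Big(\frac{w_1}{4},\ \frac{w_2}{4}+w_3^N,\ \ldots,\ \frac{w_{k-1}}{4}+w_k^N,\ \frac{w_k}{4}+w_1^N\Big).
\end{equation}
This is a composition of $k$ shift-like maps $z \mapsto (z_2,\ldots,z_k,cz_1+z_2^N)$, the first with $c=1$ and the others with $c=1/4$, followed by division of the first coordinate by $4$. Thus $F_N$ is a polynomial automorphism of $\C^k$, and its Jacobian determinant is $4^{-k}$. It is a perturbation of $z \mapsto z/4$ by terms of degree at least $N$. More precisely, for every $z \in \C^k$,
\begin{equation}\label{e:close}
\norm{w-z} \le \norm{w}^N, \qquad \norm{F_N(z)-w/4} \le \norm{w}^N, \qquad \norm{F_N(z)-z/4} \le \norm{w}^N.
\end{equation}
If $z \in P(1/2)$, then $\norm{w} \le \frac65\norm{z}$, and hence
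\begin{equation}\label{e:local}
\norm{F_N(z)-z/4} \le \Big(\frac65\norm{z}\Big)^N \le \frac{\norm{z}}{8}.
\end{equation}
In particular $\norm{z}/8 \le \norm{F_N(z)} \le \norm{z}/2$ on $P(1/2)$, whatever the value of $N$.

\medskip

Until the end of Section \ref{s:4}, fix an admissible distribution $\cD$ and integers
\begin{equation}\label{e:degrees}
\max\{10,2\delta\} \le N_0 \le N_1 \le N_2 \le \cdots.
\end{equation}
Let $F(0)$ be the identity and $F(j)=F_{N_{j-1}} \circ \cdots \circ F_{N_0}$. The non-autonomous basin of the origin is
\[
\Omega=\{z \in \C^k: F(j)(z) \to 0 \text{ as } j \to \infty\}.
\]
It is the increasing union of the connected open sets $F(j)^{-1}(\operatorname{int}P(1/2))$. For $z \in \C^k$ we will write
\[
z^j=F(j)(z) \quad\text{and}\quad w^j=T_{N_j}(z^j).
\]
The filtration takes the following form.

\begin{lem}\label{l:filtration}
For every $z \in \Omega$ and $j \ge 0$,
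\[
\norm{w^j}^{N_j} \le 5\max\{|z_1|,2\}.
\]
In particular, $|z_i|^{N_0} \le 5\max\{|z_1|,2\}$ for $2 \le i \le k$.
\end{lem}

\begin{proof}
Let $M=\sup_j \norm{z^j}$, which is finite since $z \in \Omega$. With the convention $w_{k+1}=w_1$, the definition \eqref{e:F} gives
\[
(w^j_2)^{N_j}=4z_1^{j+1}-z_1^j \quad\text{and}\quad (w^j_{i+1})^{N_j}=z_i^{j+1}-\frac{z_i^j}{4} \quad (2 \le i \le k).
\]
Hence $\norm{w^j}^{N_j} \le 5M$ for every $j$. Now $z^j_i=w^j_i$ for $i \ge 2$, and $z_1^{j}=w_1^{j-1}/4$ for $j \ge 1$. The only coordinate along the orbit that is not covered by these relations is $z^0_1=z_1$. Therefore
\[
M \le \max\{|z_1|,1,(5M)^{1/10}\}.
\]
If $M>\max\{|z_1|,1\}$, then $M^9 \le 5$ and so $M<2$. In all cases $M \le \max\{|z_1|,2\}$.
\end{proof}

\section{Non-autonomous attracting basins of the perturbed maps}\label{s:3}

We will use twice the following consequence of Brouwer's theorem. If $g:P(r) \to \C^k$ is continuous and $\norm{g(z)-z} \le \eta<r$, then
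\begin{equation}\label{e:brouwer}
P(r-\eta) \subset g(P(r)).
\end{equation}
Indeed, for $\zeta \in P(r-\eta)$ the map $z \mapsto \zeta+z-g(z)$ sends $P(r)$ to itself.

\begin{prop}\label{p:basin}
The maps $4^jF(j)$ converge locally uniformly on $\Omega$ to a biholomorphism $\Psi:\Omega \to \C^k$ with $\det D\Psi=1$. If $\norm{z^j} \le 1/2$, then
\begin{equation}\label{e:psi}
\norm{4^{-j}\Psi(z)-z^j} \le 5\Big(\frac65\norm{z^j}\Big)^{N_j} \le 5\Big(\frac35\Big)^{N_j}.
\end{equation}
\end{prop}

\begin{proof}
Suppose that $\norm{z^j} \le 1/2$, and let $m \ge j$. Then $\norm{z^m} \le 2^{j-m}\norm{z^j}$. Since $N_m \ge N_j$, \eqref{e:local} gives
\[
\norm{4^{m+1}z^{m+1}-4^mz^m} \le 4^{m+1}\Big(\frac65\norm{z^m}\Big)^{N_j} \le 4^{j+1}\big(2^{2-N_j}\big)^{m-j}\Big(\frac65\norm{z^j}\Big)^{N_j}.
\]
Summing over $m$ proves the convergence and \eqref{e:psi}. The maps $4^jF(j)$ are injective and have Jacobian determinant $1$. So the limit has Jacobian determinant $1$ and is injective by Hurwitz's theorem.

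Finally, $5(3/5)^{10}<1/16$. By \eqref{e:psi} and \eqref{e:brouwer}, the image of $P(1/2)$ under $4^{-j}\Psi \circ F(j)^{-1}$ contains $P(1/4)$. Hence $\Psi(\Omega) \supset P(4^{j-1})$ for every $j$.
\end{proof}

Let $\Phi=\Psi^{-1}$. Our next goal is to describe $\Psi$ on the part of $\Omega$ that survives the $j$-th map when $N_j$ is large. Put $\ep_j=16^{-j-1}$ and
\[
Q_j(r)=\{z: \norm{z^j} \le r\}, \qquad G_j=\{z: \norm{w^j}^{N_j} \le \ep_j\}.
\]
Both sets are images of closed polydiscs under automorphisms that fix the origin. It is important that $Q_j(r)$ depends only on $N_0,\ldots,N_{j-1}$. We will say that $N_j$ is \emph{large} if
\begin{equation}\label{e:large}
\Big(1-\frac{\ep_j}{2}\Big)^{N_j} \le \frac{\ep_j}{20}.
\end{equation}

\begin{lem}\label{l:polydisc}
Suppose that $N_j$ is large. Then
\begin{itemize}
\item[(i)] $Q_j(1-\ep_j) \subset G_j \subset \Omega \cap Q_j(2)$;
\item[(ii)] $\Psi(G_j) \subset P\big(4^j(1+5\ep_j)\big)$;
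\item[(iii)] $P\big(4^j(1-8\ep_j)\big) \subset \Psi\big(Q_j(1-2\ep_j)\big)$.
\end{itemize}
\end{lem}

\begin{proof}
Write $\ep=\ep_j$ and $N=N_j$. If $\norm{z^j} \le 1-\ep$, then
\[
\norm{w^j} \le 1-\ep+(1-\ep)^N \le 1-\ep/2,
\]
and so $\norm{w^j}^N \le \ep$ by \eqref{e:large}. This is the first inclusion in (i).

Now let $z \in G_j$. Then $\norm{w^j} \le 1$, and \eqref{e:close} gives
\[
\norm{z^j-w^j} \le \ep, \qquad \norm{z^{j+1}-w^j/4} \le \ep.
\]
Thus $\norm{z^j} \le 2$ and $\norm{z^{j+1}} \le 1/2$, which completes the proof of (i). By \eqref{e:psi} with $j+1$ in place of $j$, and by \eqref{e:large},
\[
\norm{4^{-j-1}\Psi(z)-z^{j+1}} \le 5(3/5)^{N} \le \ep/4.
\]
It follows that $\norm{4^{-j}\Psi(z)-w^j} \le 5\ep$, and this proves (ii). It also follows that $\norm{4^{-j}\Psi(z)-z^j} \le 6\ep$ on $G_j$. So (iii) is \eqref{e:brouwer} for the map $4^{-j}\Psi \circ F(j)^{-1}$ on $P(1-2\ep)$.
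\end{proof}

\section{Horizontal discs in the basin}\label{s:4}

In this section every domain in $\C^k$ carries the restriction of $\cD$. The upper bounds for the distance rest on the Chow--Rashevskii theorem, in the following form (see \cite[Chapter 2]{M}).

\begin{result}
Let $X_1,\ldots,X_m$ be smooth real vector fields near a point $x$ whose iterated brackets span the tangent space at $x$. For every $\eta>0$, the points that can be reached from $x$ by successively following integral curves of the fields $\pm X_i$, for a total time less than $\eta$, form a neighbourhood of $x$.
\end{result}

\begin{lem}\label{l:chow}
For a bracket generating holomorphic distribution on a connected complex manifold $U$, the function $d_U$ is finite and continuous.
\end{lem}

\begin{proof}
Let $Z_1,\ldots,Z_m$ be a holomorphic frame of the distribution near $x$. There is an $r>0$ such that, for all $y$ near $x$, the complex flows $t \mapsto \exp(tZ_i)(y)$ are defined for $|t|<r$ and have values in $U$. They are horizontal discs. Following one of them for a real or imaginary time $s$, with $|s| \le r/2$, costs at most $\artanh(|s|/r) \le 2|s|/r$. The real vector fields that correspond to $Z_i$ and $\sqrt{-1}Z_i$ are bracket generating. Hence, for small $\eta$, we have $d_U(x,\cdot) \le 2\eta/r$ on a neighbourhood of $x$. The lemma follows from the triangle inequality and the connectedness of $U$.
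\end{proof}

The lower bounds come from the filtration.

\begin{lem}\label{l:disc}
There is a constant $A$, depending only on the form \eqref{e:form}, such that every horizontal disc $f=(f_1,\ldots,f_k):\D \to \Omega$ satisfies
\[
5\max\{|f_1(t)|,2\} \le 6|f_1(0)|+A \quad\text{for } |t| \le 1/2.
\]
\end{lem}

\begin{proof}
For $0 \le r<1$, let $\mu(r)=5\max\{2,\max_{|t| \le r}|f_1(t)|\}$. Let $r<R<1$ and $i \ge 2$. By Lemma \ref{l:filtration} and the Cauchy estimates, on $\{|t| \le r\}$ we have
\[
|f_i| \le \mu(R)^{1/N_0}, \qquad |f_i'| \le \frac{\mu(R)^{1/N_0}}{R-r}.
\]
Now integrate the equation $f_1'=\sum_{i \ge 2} b_i(f_2,\ldots,f_k)f_i'$. Since $\mu \ge 1$ and $\delta/N_0 \le 1/2$, there is a constant $c$, depending only on the $b_i$, such that
\[
\mu(r) \le \mu(0)+\frac{c\,\mu(R)^{1/2}}{R-r} \le \mu(0)+\frac{2c^2}{(R-r)^2}+\frac{\mu(R)}{8}.
\]
Apply this to the radii $r_l=3/4-2^{-l-2}$, $l \ge 0$, to get
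\[
\mu(r_l) \le \mu(0)+128c^2\,4^l+\mu(r_{l+1})/8.
\]
As $\mu(r_l) \le \mu(3/4)<\infty$, iteration gives $\mu(1/2) \le \frac87\mu(0)+256c^2$. Since $\mu(0) \le 5|f_1(0)|+10$, we may take $A=12+256c^2$.
\end{proof}

We will localize chains as follows. Let $K \subset \Omega$ be compact, and consider a chain from an interior point of $K$ to a point outside $K$. Join each $s_l$ to $t_l$ by a geodesic in $\D$. The images of these geodesics form a path in $\Omega$, which we stop at its first point on $\partial K$. Subdivide the remaining geodesics and precompose the discs with automorphisms of $\D$. This produces a chain, no longer than the original one, that ends on $\partial K$ and in which
\begin{equation}\label{e:steps}
\text{each step goes from $f(0) \in K$ to $f(t)$, with $f$ horizontal and $|t| \le 1/4$.}
\end{equation}

\begin{prop}\label{p:hyperbolic}
The pair $(\Omega,\cD)$ is hyperbolic.
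\end{prop}

\begin{proof}
Let $K \subset \Omega$ be a closed polydisc with centre $x$ and radius $r$. By Lemmas \ref{l:filtration} and \ref{l:disc}, the horizontal discs with $f(0) \in K$ are uniformly bounded on $\{|t| \le 1/2\}$. By the Cauchy estimates there is a $c>0$ such that $\norm{f(t)-f(0)} \le c\,\varrho(0,t)$ for every step of the form \eqref{e:steps}. Hence $d_\Omega(x,y) \ge r/c$ for all $y \in \Omega \setminus K$. Since $r$ can be taken arbitrarily small, this and Lemma \ref{l:chow} complete the proof.
\end{proof}

The next proposition is the main estimate. Let $\cD_\Phi=\Phi^*\cD$, and let $d$ denote the distance of $(\C^k,\cD_\Phi)$, so that $d(\zeta,\zeta')=d_\Omega(\Phi(\zeta),\Phi(\zeta'))$.

\begin{prop}\label{p:barrier}
For every $j \ge 0$ there are a constant $C_j$ and an increasing function $\Lambda_j$, with $\Lambda_j(N) \to \infty$ as $N \to \infty$, that depend only on $\cD$ and $N_0,\ldots,N_{j-1}$ and have the following property. If $N_j$ is large, then
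\begin{itemize}
\item[(i)] $d(0,\zeta) \le C_j$ whenever $\norm{\zeta} \le 4^j(1-8\ep_j)$;
\item[(ii)] $d(0,\zeta) \ge \Lambda_j(N_j)$ whenever $\norm{\zeta}>4^j(1+5\ep_j)$.
\end{itemize}
\end{prop}

\begin{proof}
Let $U$ be the interior of $Q_j(1-\ep_j)$, and let $C_j$ be the maximum of $d_U(0,\cdot)$ on the compact subset $Q_j(1-2\ep_j)$ of $U$. It is finite by Lemma \ref{l:chow}, and it does not involve $N_j$ or any later degree. By Lemma \ref{l:polydisc}, $U \subset \Omega$, so $d_\Omega \le d_U$ on $U$. Thus (i) follows from part (iii) of that lemma.

\medskip

\noindent\textit{Step 1:} The functions $w^j_i$ are almost bounded by $1$ on horizontal discs centred in $G_j$.

\smallskip\noindent Let
\[
B_j=A+6\max\{|z_1|:z \in Q_j(2)\},
\]
which depends only on $\cD$ and $N_0,\ldots,N_{j-1}$. Put $N=N_j$ and $\rho=B_j^{1/N}>1$. Let $f$ be a horizontal disc in $\Omega$ with $f(0) \in G_j \subset Q_j(2)$. By Lemmas \ref{l:filtration} and \ref{l:disc},
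\[
\norm{w^j \circ f} \le \rho \quad\text{on } \{|t| \le 1/2\}.
\]
As $\norm{w^j(f(0))} \le 1<\rho$, each function $h_i=w^j_i/\rho$ maps $f(\{|t|<1/2\})$ into $\D$. By the Schwarz--Pick lemma, for $|t| \le 1/4$,
\begin{equation}\label{e:pick}
\varrho\big(h_i(f(0)),h_i(f(t))\big) \le \artanh(2|t|) \le 3\varrho(0,t).
\end{equation}

\noindent\textit{Step 2:} Chains that leave $G_j$ are long.

\smallskip\noindent Let $\norm{\zeta}>4^j(1+5\ep_j)$. Then $\Phi(\zeta) \notin G_j$ by Lemma \ref{l:polydisc}(ii). Localize a chain from $0$ to $\Phi(\zeta)$ as in \eqref{e:steps}, with $K=G_j$. At its end point $y \in \partial G_j$, some index $i$ satisfies $|w_i^j(y)|^N=\ep_j$, that is, $|h_i(y)|=(\ep_j/B_j)^{1/N}$. Also $h_i(0)=0$. Adding up \eqref{e:pick} over the steps shows that the length of the chain is at least
\[
\Lambda_j(N):=\frac13\artanh\Big((\ep_j/B_j)^{1/N}\Big).
\]
This function has the required properties, and (ii) is proved.
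\end{proof}

\section{Proofs of Theorems \ref{t:main} and \ref{t:general}}\label{s:5}

We first choose integers $p_0<q_0<p_1<q_1<\cdots$ by induction, with $p_0 \ge \max\{10,2\delta\}$. Suppose that $p_i$ and $q_i$ have been chosen for $i<j$. Let $\Sigma_j$ be the finite set of initial segments $s=(N_0,\ldots,N_{j-1})$ with $N_i \in \{p_i,q_i\}$; the set $\Sigma_0$ consists of the empty segment. For $s \in \Sigma_j$, denote the data of Proposition \ref{p:barrier} by $C_j^s$ and $\Lambda_j^s$.

Choose $p_j$, greater than all the integers chosen so far, such that \eqref{e:large} holds with $N_j=p_j$ and
\begin{equation}\label{e:p}
\Lambda_j^{s'}(p_j)>j+C_j^s \quad\text{for all } s,s' \in \Sigma_j.
\end{equation}
If a distribution $\cE$ on $\C^m$ is given, with pseudodistance $d_\cE$, require in addition that
\begin{equation}\label{e:E}
\Lambda_j^{s'}(p_j)>j+\max_{\norm{\zeta} \le 16^j} d_\cE(0,\zeta) \quad\text{for all } s' \in \Sigma_j.
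\end{equation}
The maximum is finite by Lemma \ref{l:chow}. Then choose $q_j>p_j$ such that
\begin{equation}\label{e:q}
\Lambda_j^{s'}(q_j)>j+C_{j+1}^{(s,p_j)} \quad\text{for all } s,s' \in \Sigma_j.
\end{equation}

For a sequence $a$ of zeros and ones, take $N_j=p_j$ if $a_j=0$ and $N_j=q_j$ if $a_j=1$. These degrees satisfy \eqref{e:degrees}, and every one of them is large. Let $F_a(j)$, $\Psi_a$ and $\Phi_a$ be the corresponding maps. Let $\cD_a=\Phi_a^*\cD$, and let $d_a$ be the distance of $(\C^k,\cD_a)$.

\begin{proof}[Proof of Theorem \ref{t:general}]
By Proposition \ref{p:hyperbolic}, $(\C^k,\cD_a)$ is hyperbolic. By \eqref{e:p} and Proposition \ref{p:barrier}(ii), the closed $d_a$-ball of radius $j$ about the origin lies in $P(4^j(1+5\ep_j))$. Hence it is compact, and this proves (i).

\medskip

\noindent\textit{Step 1:} Horizontal maps are affine.

\smallskip\noindent Let $f:(\C^k,\cD_a) \to (\C^k,\cD_b)$ be horizontal and let $j \ge d_b(0,f(0))$. Let $s,s' \in \Sigma_j$ be the initial segments determined by $a$ and $b$. If $\norm{\zeta} \le 4^j(1-8\ep_j)$, then Proposition \ref{p:barrier}(i) and \eqref{e:p} give
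\[
d_b(0,f(\zeta)) \le d_b(0,f(0))+d_a(0,\zeta) \le j+C_j^s<\Lambda_j^{s'}(p_j).
\]
The $j$-th degree for $b$ is at least $p_j$. So Proposition \ref{p:barrier}(ii) shows that
\begin{equation}\label{e:growth}
f\big(P(4^j(1-8\ep_j))\big) \subset P\big(4^j(1+5\ep_j)\big).
\end{equation}
This holds for all large $j$. By the Cauchy estimates, $f(\zeta)=L\zeta+v$ for a matrix $L$ and a vector $v$, which proves (ii).

Let $\ell_i$ be the sum of the moduli of the entries in the $i$-th row of $L$. Then \eqref{e:growth} says that
\begin{equation}\label{e:rows}
\ell_i\,4^j(1-8\ep_j)+|v_i| \le 4^j(1+5\ep_j).
\end{equation}
Letting $j \to \infty$ gives $\norm{L}=\max_i \ell_i \le 1$.

\medskip

\noindent\textit{Step 2:} Isomorphisms are linear and preserve the unit polydisc.

\smallskip\noindent If $f$ is an isomorphism, Step 1 applies to $f^{-1}$ as well, and so $\norm{L^{-1}} \le 1$. Thus $L$ is a linear automorphism of the unit polydisc. Such a map has the form
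\begin{equation}\label{e:monomial}
(L\zeta)_i=u_i\zeta_{\pi(i)}, \qquad |u_i|=1,
\end{equation}
for a permutation $\pi$. In particular $\ell_i=1$ for every $i$. Now \eqref{e:rows} gives $|v_i| \le 13 \cdot 4^j\ep_j$, which tends to $0$. Hence $v=0$.

\medskip

\noindent\textit{Step 3:} If $f$ is an isomorphism, then $a_j=b_j$ for all large $j$.

\smallskip\noindent Suppose not. Replacing $f$ by $f^{-1}$ if necessary, we may assume that $a_j=0$ and $b_j=1$ for infinitely many $j$. For these $j$, repeat the argument of Step 1, using Proposition \ref{p:barrier}(i) at level $j+1$ for $a$, and \eqref{e:q} in place of \eqref{e:p}. The result is
\[
f\big(P(4^{j+1}(1-8\ep_{j+1}))\big) \subset P\big(4^j(1+5\ep_j)\big).
\]
Hence $\norm{L} \le 1/4$, which contradicts \eqref{e:monomial}. This proves (iii).

\medskip

Finally, let $f:(\C^m,\cE) \to (\C^k,\cD_a)$ be horizontal. The argument of Step 1, now with \eqref{e:E}, gives $\norm{f(\zeta)} \le 2 \cdot 4^j$ for $\norm{\zeta} \le 16^j$ and all large $j$. By the Cauchy estimates, $f$ is constant.
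\end{proof}

In the contact case, the remaining linear symmetries are removed by placing the standard structure asymmetrically with respect to the polydisc.

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $k=2n+1$ and
\[
\alpha=\theta+\sigma, \qquad \theta=\sum_{i=1}^k i\,dz_i, \qquad \sigma=\sum_{i=1}^n z_{2i}\,dz_{2i+1}.
\]
This is the standard contact form after the linear substitution of $\sum_i iz_i$ for $z_1$, and $\cD=\ker\alpha$ is admissible with $\delta=2$. Take the family constructed above, and put $\alpha_a=\Phi_a^*\alpha$ and $\xi_a=\ker\alpha_a$. Since $\det D\Phi_a=1$,
\begin{equation}\label{e:volume}
\alpha_a \wedge (d\alpha_a)^n=n!\,d\zeta_1 \wedge \cdots \wedge d\zeta_k.
\end{equation}
Part (i) is contained in Theorem \ref{t:general}. For (ii), let $f:(\C^k,\xi_a) \to (\C^k,\xi_b)$ be horizontal and non-constant. By Theorem \ref{t:general}, $f(\zeta)=L\zeta+v$.

\medskip

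\noindent\textit{Step 1:} The map $f$ is an isomorphism.

\smallskip\noindent Since $f$ is horizontal, $f^*\alpha_b=g\alpha_a$ for an entire function $g$. Then
\[
f^*\big(\alpha_b \wedge (d\alpha_b)^n\big)=g^{n+1}\alpha_a \wedge (d\alpha_a)^n,
\]
and \eqref{e:volume} gives $g^{n+1}=\det L$. So $g$ is a constant. If $g=0$, then the image of $f$ contains a complex line tangent to $\xi_b$, which is impossible because $\xi_b$ is hyperbolic. Therefore $g \ne 0$, the map $f$ is invertible, and $f^{-1}$ is horizontal.

\medskip

\noindent\textit{Step 2:} The map $f$ is the identity, and $\alpha_a=\alpha_b$.

\smallskip\noindent By Step 2 in the previous proof, $v=0$ and $L$ has the form \eqref{e:monomial}. By \eqref{e:psi} with $j=0$, both $\Phi_a$ and $\Phi_b$ differ from the identity by terms of order at least $10$ at the origin. Hence $\alpha_a$ and $\alpha_b$ agree with $\alpha$ up to terms whose coefficients vanish to order at least $9$. Comparing the coefficients of degree $0$ and of degree $1$ in $L^*\alpha_b=g\alpha_a$ gives
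\[
L^*\theta=g\theta \quad\text{and}\quad L^*\sigma=g\sigma.
\]
The first equation says that $iu_i=g\pi(i)$ for every $i$. Taking moduli and multiplying over $i$ shows that $|g|=1$. Then $\pi(i)=i$ and $u_i=g$ for every $i$. The second equation now reads $g^2=g$. Thus $g=1$ and $L$ is the identity.

\medskip

\noindent\textit{Step 3:} The sequences $a$ and $b$ are equal.

\smallskip\noindent Suppose that they first differ at the index $j$. By symmetry we may assume that $a_j=0$ and $b_j=1$. Put $N=p_j$, and note that $F_a(j)=F_b(j)=:F(j)$. Both $q_j$ and $p_{j+1}$ exceed $N$. So \eqref{e:psi}, applied at level $j$ for $b$ and at level $j+1$ for $a$, gives
\[
\Psi_b=4^jF(j)+O(\norm{z}^{N+1}), \qquad \Psi_a=4^{j+1}F_N \circ F(j)+O(\norm{z}^{N+1}).
\]
By \eqref{e:F}, $4F_N(z)=z+X(z)+O(\norm{z}^{N+1})$, where
\[
X(z)=\big(z_2^N,\ 4z_3^N,\ \ldots,\ 4z_k^N,\ 4z_1^N\big).
\]
Since $F(j)(z)=4^{-j}z+O(\norm{z}^2)$, it follows that
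\[
\Psi_a-\Psi_b=4^{j(1-N)}X+O(\norm{z}^{N+1}).
\]
Let $\gamma=\alpha_a=\alpha_b$. Then $\Psi_a^*\gamma=\alpha=\Psi_b^*\gamma$ near the origin, and the value of $\gamma$ at the origin is $\theta$. Therefore
\[
0=\Psi_a^*\gamma-\Psi_b^*\gamma=4^{j(1-N)}\,d\Big(\sum_{i=1}^k iX_i\Big)+O(\norm{z}^{N}).
\]
But $\sum_i iX_i$ is a non-zero homogeneous polynomial of degree $N$, so its differential has a non-zero coefficient of degree $N-1$. This contradiction completes the proof.
\end{proof}

\section{Explanation of the method for \texorpdfstring{$k=3$}{k=3}}\label{s:6}

On $\C^3$ the contact form and the maps are
\begin{align*}
\alpha&=dz_1+2\,dz_2+(3+z_2)\,dz_3,\\
F_N(z)&=\Big(\frac{z_1+z_2^N}{4},\ \frac{z_2}{4}+z_3^N,\ \frac{z_3}{4}+(z_1+z_2^N)^N\Big).
\end{align*}
The degrees enter the argument in three different ways.

\begin{itemize}
\item[(i)] The first degree gives hyperbolicity. The basin lies in the region
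\[
\max\{|z_2|,|z_3|\}^{N_0} \le 5\max\{|z_1|,2\}.
\]
Along a Legendrian disc, $z_1$ is a primitive of $-2\,dz_2-(3+z_2)\,dz_3$, which is much smaller than $z_1$ when $z_1$ is large. No growth of the degrees is needed here. By Proposition \ref{p:hyperbolic}, the basin of the single polynomial automorphism $F_{10}$ already gives a hyperbolic contact structure on $\C^3$.

\smallskip
\item[(ii)] The growth of the degrees gives the affine structure. On a bounded set, the basin satisfies $\norm{w^j} \le 1+O(1/N_j)$, and it contains the set where $\norm{w^j} \le 1-O(1/N_j)$, the implied constants depending on $j$ and on the bounded set. So the edge of this polydisc is at a distance at least of order $\log N_j$ from the origin. In the coordinate $\zeta=\Psi(z)$ it lies near $\{\norm{\zeta}=4^j\}$, independently of $N_j$.

\smallskip
\item[(iii)] The exact value of $N_j$ is read off from the Taylor series. Once the coordinate $\zeta$ is known to be canonical, the choice $N_j=p_j$ in place of $N_j=q_j$ changes the contact form by a non-zero multiple of
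\[
d\big(12\zeta_1^{p_j}+\zeta_2^{p_j}+8\zeta_3^{p_j}\big)
\]
and by terms of higher order.
\end{itemize}

\begin{rem*}
It is also asked in \cite{F} whether a hyperbolic contact structure on $\C^3$ can be defined by a form with polynomial coefficients. The construction above says nothing about this, and we leave that question open.
\end{rem*}

\begin{thebibliography}{99}

\bibitem{AFL} A. Alarc\'on, F. Forstneri\v{c} and F. J. L\'opez, \emph{Holomorphic Legendrian curves}, Compos. Math. \textbf{153} (2017), 1945--1986.

\bibitem{BP} E. Bedford and V. Pambuccian, \emph{Dynamics of shift-like polynomial diffeomorphisms of $\C^N$}, Conform. Geom. Dyn. \textbf{2} (1998), 45--55.

\bibitem{BV} S. Bera and K. Verma, \emph{Uniform non-autonomous basins of attraction}, Invent. Math. \textbf{238} (2024), 995--1040.

\bibitem{CP} R. Coelho and N. Pia, \emph{Exotic holomorphic Engel structures on $\C^4$}, J. Geom. Anal. \textbf{28} (2018), 2550--2557.

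\bibitem{D} J.-P. Demailly, \emph{Algebraic criteria for Kobayashi hyperbolic projective varieties and jet differentials}, Proc. Sympos. Pure Math. \textbf{62}, Part 2, Amer. Math. Soc., 1997, 285--360.

\bibitem{E} Y. Eliashberg, \emph{Classification of contact structures on $\mathbb{R}^3$}, Internat. Math. Res. Notices (1993), no. 3, 87--91.

\bibitem{F} F. Forstneri\v{c}, \emph{Hyperbolic complex contact structures on $\C^{2n+1}$}, J. Geom. Anal. \textbf{27} (2017), 3166--3175.

\bibitem{G} J. Globevnik, \emph{On Fatou--Bieberbach domains}, Math. Z. \textbf{229} (1998), 91--106.

\bibitem{M} R. Montgomery, \emph{A tour of subriemannian geometries, their geodesics and applications}, Math. Surveys Monogr. \textbf{91}, Amer. Math. Soc., 2002.

\bibitem{RR} J.-P. Rosay and W. Rudin, \emph{Holomorphic maps from $\C^n$ to $\C^n$}, Trans. Amer. Math. Soc. \textbf{310} (1988), 47--86.

\bibitem{S} B. Stens\o nes, \emph{Fatou--Bieberbach domains with $C^\infty$-smooth boundary}, Ann. of Math. (2) \textbf{145} (1997), 365--377.

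\bibitem{W} E. F. Wold, \emph{Fatou--Bieberbach domains}, Internat. J. Math. \textbf{16} (2005), 1119--1130.

\end{thebibliography}

\end{document}
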